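\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\title{The Green--Naghdi equations in a basin with curved and moving walls:\\ Well-posedness and shallow water limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Green--Naghdi equations in a smooth bounded basin in one or two horizontal dimensions. The walls and the bottom may move in a prescribed way, and neither the amplitude nor the vorticity is assumed small. First, we show that impermeability of the walls implies a second, nonlinear boundary condition, which closes a Neumann problem for the pressure. This gives Hadamard well-posedness with impermeability as the only boundary or compatibility condition. Next, we prove that, for small values of the shallowness parameter $\mu$, the solution exists as long as the $H^4$ solution of the shallow water equations with the same data. The two solutions differ by $O(\mu)$ in $H^1$, and the data need no $\mu$-dependent preparation. Finally, an explicit example shows that the uniform $H^4$ bounds known in the whole space can fail in a basin.
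\end{abstract}

\section{Introduction}

When the depth of a fluid is small compared to the wavelength, the free-surface Euler equations are usually replaced by depth-averaged models. The standard model that retains dispersion without restricting the amplitude is due to Serre \cite{Serre} and to Green and Naghdi \cite{GN}. In dimensionless variables it reads \cite{MS,Lbook}
\begin{equation}\label{GN}
\begin{aligned}
&Dh+h\Div u=0,\\
&Du+\nabla(h+b)+\frac{\mu}{h}\nabla\Big(h^2\big(\tfrac13D^2h+\tfrac12D^2b\big)\Big)+\mu\big(\tfrac12D^2h+D^2b\big)\nabla b=0 .
\end{aligned}
\end{equation}
Here $x\in\mathbb R^d$ with $d=1$ or $2$, $h$ is the depth, $u$ is the averaged horizontal velocity, $b$ is the elevation of the bottom, and $D=\p_t+u\cdot\nabla$. The parameter $\mu\in(0,1]$ is the squared ratio of depth to wavelength. For $\mu=0$ one obtains the shallow water equations
\begin{equation}\label{SW}
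Dh+h\Div u=0,\qquad Du+\nabla(h+b)=0 .
\end{equation}

The Cauchy problem for \eqref{GN} was solved in \cite{Li,Israwi} for $d=1$, and in \cite{ASL} for $d=2$ with a loss of derivatives. Duch\^ene and Israwi \cite{DI} removed that loss. They proved well-posedness for data with $N\ge4$ derivatives in $L^2(\mathbb R^2)$, with a lifespan and with bounds that are uniform in $\mu$.

Laboratory tanks and computational domains, however, have boundaries. Let $\Omega(0)\subset\mathbb R^d$ be a smooth bounded domain, and let $\Omega(t)=\Phi(t,\Omega(0))$, where $\Phi(t,\cdot)$, $t\geq 0$, is a given smooth family of diffeomorphisms with $\Phi(0,\cdot)=\mathrm{id}$. The bottom $b(t,x)$ is a given smooth function. This setting includes fixed basins, piston wave makers, moving containers and moving bottoms. Let $\phi(t,x)$ be a smooth function that coincides near $\Gamma(t)=\p\Omega(t)$ with the signed distance to $\Gamma(t)$, negative inside. Then $n:=\nabla\phi$ extends the outer unit normal, and the \textit{wall condition} is
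\begin{equation}\label{wall}
D\phi=\p_t\phi+u\cdot n=0\quad\text{on }\Gamma(t).
\end{equation}

Boundary value problems for dispersive wave models are a recognized open problem; see \cite[\S3.4.2]{Lrev} and the introductions of \cite{NPT,LR}. For weakly nonlinear Boussinesq systems there are results in one dimension \cite{ADM,BLM,LR}, under axial symmetry \cite{BCM}, and for regularized systems in plane domains \cite{DMS,IKKM}. Among these, Bresch, Lannes and M\'etivier \cite{BLM} obtained estimates uniform in the dispersion parameter, under compatibility conditions that involve that parameter. For \eqref{GN} itself, the closest work is that of Noelle, Parisot and Tscherpel \cite{NPT}, who found well-posed boundary conditions for the pressure correction step of a time discretization. The linearized equations are treated in \cite{KN,WDRZ}, and the one-dimensional shoreline problem in \cite{LM}. A fixed straight wall can be removed by reflection when the data and the bottom are symmetric. To our knowledge, there is no existence result for \eqref{GN} with a curved or accelerating wall, even for fixed $\mu$.

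Our starting point is an idea of Mantzavinos and Mitsotakis \cite{MM}, who studied Nwogu-type systems on an interval. They observed that the momentum equation, evaluated at a wall, supplies a further Neumann condition, which the Euler equations also satisfy. This condition selects the inverse of the dispersive operator and turns the system into a nonlocal evolution equation. We carry this idea over to \eqref{GN}, where the additional condition becomes the nonlinear relation $D^2\phi=0$. It closes an elliptic problem for the pressure, and leads to our first main result: \textit{for each $\mu$, problem \eqref{GN}, \eqref{wall} is well-posed in the sense of Hadamard in Sobolev spaces of any integer order $s\ge3$, with no other condition at the boundary} (Propositions \ref{p:uniq}--\ref{p:cont}).

The limit $\mu\to0$ is harder, since space derivatives do not preserve \eqref{wall}. For \eqref{SW} one uses time derivatives instead \cite{Schochet}. For \eqref{GN} these do not control the space derivatives, because the frequency of linear waves is bounded by $C\mu^{-1/2}$. We use the additional wall condition a second time, to correct the slope of the free surface. The corrected slope satisfies an energy identity without boundary terms, and this gives a uniform stability estimate in $H^1$. We combine it with an estimate in $H^3$ that loses a controlled power of $\mu$. The outcome is our second main result (Proposition \ref{p:main}): \textit{if \eqref{SW}, \eqref{wall} has an $H^4$ solution on $[0,T]$, then for small $\mu$ the Green--Naghdi solution with the same data exists on $[0,T]$, and the difference is $O(\mu)$ in $H^1$ and $O(\mu^{1/4})$ in $C^1$.} In particular, the lifespan is bounded below uniformly in $\mu$. On the other hand, the $H^4$ norm may be unbounded as $\mu\to0$ (Proposition \ref{p:loss}), so the uniform bounds of the Cauchy theory do not extend to basins.

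Several of our tools are borrowed. The pressure formulation of \eqref{GN} is well known in numerical work (see \cite{NPT} and its references), and we use it in the way Temam \cite{Temam} did for incompressible flow. The potential vorticity is that of Miles and Salmon \cite{MS}. The corrected slope is a good unknown in the spirit of Alinhac \cite{Alinhac}. Ordinary differential equations for boundary traces, which we use in the last example, also appear in \cite{BLM,LR}.

\medskip\noindent
\textbf{Structure.} Section \ref{s:pressure} derives and solves the Neumann problem for the pressure. Section \ref{s:wp} proves well-posedness for fixed $\mu$. Section \ref{s:limit} contains the shallow water limit and the example. Section \ref{s:conc} concludes, and Appendix \ref{s:app} compares the additional wall condition with its counterpart for the Euler equations.

\medskip\noindent
\textbf{Notation.} We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Omega(t))$, $\|\cdot\|$ for that of $L^2$, and $|\cdot|_s$ for that of $H^s(\Gamma(t))$. Integrals are over $\Omega(t)$ unless stated otherwise. The spaces $C^j([0,T];H^s)$ are defined by composition with $\Phi$. We set
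$$
\nu=\sqrt\mu,\qquad \|(h,u)\|_{X^s}=\|h\|_s+\|u\|_s+\nu\|\Div u\|_s .
$$
For $d=2$, $\curl u=\p_1u_2-\p_2u_1$ and $y\times z=y_1z_2-y_2z_1$; for $d=1$ both are zero. We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. Constants may always depend on $\Phi$, $\phi$ and $b$ over the bounded time interval considered. We use the Agmon, Moser and div-curl inequalities \cite{Taylor,BB}:
\begin{gather}
\|f\|_{L^\infty}^2\lesssim\|f\|\,\|f\|_2,\qquad \|f\|_{W^{1,\infty}}^2+\|f\|_2^2\lesssim\|f\|_1\|f\|_3,\label{agmon}\\
\|\p^\beta f\,\p^{\beta'}g\|\lesssim\|f\|_{L^\infty}\|g\|_m+\|f\|_m\|g\|_{L^\infty},\qquad|\beta|+|\beta'|\le m,\label{moser}\\
\|z\|_m\lesssim\|z\|+\|\Div z\|_{m-1}+\|\curl z\|_{m-1}+|z\cdot n|_{m-1/2},\qquad m\ge1.\label{divcurl}
\end{gather}

\section{The pressure and the additional wall condition}\label{s:pressure}

Let $s\ge3$ be an integer. An \textit{$X^s$-solution} on $[0,T]$ is a pair $(h,u)$ that satisfies \eqref{GN} and \eqref{wall}, with $h>0$ up to the boundary and
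$$
h,\ u,\ \Div u\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}).
$$

\subsection{Derivation of the Neumann problem}

Given such a solution, set
$$
\chi=h+\tfrac32b,\qquad W=D\chi,\qquad A=DW,\qquad a=Du,\qquad\gamma=D^2b .
$$
For any smooth function $f(t,x)$,
$$
D^2f=a\cdot\nabla f+Q_f(u),\qquad Q_f(u):=\p_t^2f+2u\cdot\nabla\p_tf+u\cdot(\nabla^2f)u .
$$
The two equations of \eqref{GN} take the form
\begin{gather}
V:=W-\tfrac32(\p_tb+u\cdot\nabla b)=-h\Div u,\label{mass}\\
a+\nabla(h+b)+\tfrac\mu3\big(\nabla(hA)+A\nabla\chi\big)+\tfrac\mu4\gamma\nabla b=0 .\label{mom}
\end{gather}

By \eqref{wall}, the derivative $D$ is tangent to the moving wall. We may therefore apply it to \eqref{wall}, which gives the \textit{additional wall condition}
\begin{equation}\label{hidden}
a\cdot n=-Q_\phi(u)\quad\text{on }\Gamma(t).
\end{equation}
Next, define
$$
\nabla_h\psi=\frac{\nabla\psi}h+\frac{3\psi}{2h^2}\nabla b,\qquad\Div_hz=\Div z-\frac3{2h}z\cdot\nabla b,
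$$
so that $\int\psi\Div_hz=-\int hz\cdot\nabla_h\psi+\int_{\Gamma(t)}\psi\,z\cdot n$. We have $D\Div u=\Div a-\operatorname{tr}((\nabla u)^2)$, $Dh=V$ and $DV=A-\frac32\gamma$. Hence
\begin{equation}\label{Dconstraint}
D\Big(\Div u+\frac Vh\Big)=\Div_ha+\frac Ah-F,\qquad F:=\operatorname{tr}((\nabla u)^2)+\frac{V^2}{h^2}+\frac{3}{2h}Q_b(u),
\end{equation}
and \eqref{mass} yields
\begin{equation}\label{ell}
\Div_ha+\frac Ah=F .
\end{equation}

Finally, introduce the depth-integrated pressure $P=\frac12h^2+\frac\mu3h^2A$ and the matrix $M=I+\frac\mu4\nabla b\otimes\nabla b$. Since $\gamma=a\cdot\nabla b+Q_b(u)$, the definition of $P$ and equation \eqref{mom} are equivalent to
\begin{equation}\label{aA}
A=\frac3\mu\Big(\frac P{h^2}-\frac12\Big),\qquad a=B-M^{-1}\nabla_hP,\qquad B:=-\tfrac14\big(1+\mu Q_b(u)\big)M^{-1}\nabla b .
\end{equation}
Equations \eqref{hidden}, \eqref{ell} and \eqref{aA} form a Neumann problem for $P$. Its weak form is: for all $\psi\in H^1$,
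\begin{equation}\label{weak}
\int\Big(hM^{-1}\nabla_hP\cdot\nabla_h\psi+\frac{3P\psi}{\mu h^3}\Big)=\int\Big(\Big(F+\frac3{2\mu h}\Big)\psi+hB\cdot\nabla_h\psi\Big)+\int_{\Gamma(t)}Q_\phi(u)\psi .
\end{equation}
The left side is coercive on $H^1$, because $\|\nabla P\|\lesssim\|\nabla_hP\|+\|P\|$.

\subsection{Solution of the Neumann problem}

The following estimate will be used both for fixed $\mu$ and in the limit.

\begin{lemma}\label{l:ell}
Let $m\ge2$, $h\in H^{\max(m,3)}$ with $h\ge c>0$, $f\in H^m$ and $\psi\in H^1$. Set $z=f-M^{-1}\nabla_h\psi$. If $\Div_hz\in H^{m-1}$ and $z\cdot n\in H^{m-1/2}(\Gamma(t))$, then $\psi\in H^{m+1}$ and
$$
\|\psi\|_{m+1}\le C\big(\|\psi\|_1+\|f\|_m+\|\Div_hz\|_{m-1}+|z\cdot n|_{m-1/2}\big).
$$
The constant depends on $c$ and on $\|h\|_m+\|h\|_{W^{1,\infty}}$, but not on $\mu$.
\end{lemma}

\begin{proof}
Let $g=hf-\frac{3\psi}{2h}M^{-1}\nabla b$. Then $hz=g-M^{-1}\nabla\psi$ and $\Div(hz)=h\Div_hz+z\cdot\nabla\chi$. Therefore
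$$
\Div(M^{-1}\nabla\psi)=\Div g-h\Div_hz-z\cdot\nabla\chi\ \text{ in }\Omega(t),\qquad n\cdot M^{-1}\nabla\psi=g\cdot n-h\,z\cdot n\ \text{ on }\Gamma(t).
$$
The matrix $M^{-1}$ is smooth and positive definite, uniformly in $\mu$. If $\psi\in H^j$ with $1\le j\le m$, then $g\in H^j$ and $z\cdot\nabla\chi\in H^{j-1}$, so $\psi\in H^{j+1}$ by regularity for the Neumann problem. Thus $\psi\in H^{m+1}$. By \eqref{moser},
$$
\|g\|_m+\|z\cdot\nabla\chi\|_{m-1}\lesssim\|f\|_m+\|\psi\|_m+\|\nabla\psi\|_{L^\infty}.
$$
The last two terms are bounded by $\epsilon\|\psi\|_{m+1}+C_\epsilon\|\psi\|_1$ for every $\epsilon>0$. They can be absorbed in the $H^{m+1}$ estimate for the Neumann problem.
\end{proof}

Now let $Z=(h,u,W)\in H^s$ be \textit{any} triple with $h\geq c>0$; we impose neither \eqref{wall} nor the identity $V=-h\Div u$. Define $V$ by the first equality in \eqref{mass}, $P$ by \eqref{weak}, and $a$, $A$ by \eqref{aA}. Then \eqref{hidden} and \eqref{ell} hold. We set
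$$
N(Z)=(V,a,A).
$$

\begin{lemma}\label{l:N}
On the set where $\|Z\|_s\le R$ and $h\ge c$,
$$
\|N(Z)\|_s\le C,\qquad\|N(Z_1)-N(Z_2)\|_m\le C\|Z_1-Z_2\|_m,\quad m=s-1,\ s,
$$
where $C$ depends on $R$, $c$ and a lower bound for $\mu$. After composition with $\Phi$, the map $N$ is continuous in $t$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives a unique $P\in H^1$. The quantities $\|F\|_{s-1}$, $\|B\|_s$ and $\|Q_\phi(u)\|_s$ are bounded, and $A$ is bounded in $H^j$, $j\le s$, as soon as $P$ is. We apply Lemma \ref{l:ell} with $z=a$ and $m=2,\dots,s$ in turn. This bounds $P$ in $H^{s+1}$, and so $N(Z)$ in $H^s$.

For two triples, $\psi=P_1-P_2$ and $z=a_1-a_2$ satisfy
$$
z=\widetilde B-M^{-1}\nabla_{h_1}\psi,\qquad\Div_{h_1}z+\frac{3\psi}{\mu h_1^3}=\widetilde F,\qquad z\cdot n=Q_\phi(u_2)-Q_\phi(u_1),
$$
where $\widetilde B$ and $\widetilde F$ collect the differences of the data and of the coefficients. The space $H^m$ is an algebra, multiplication by $H^{s-1}$ functions preserves $H^{m-1}$, and $P_2$ is bounded in $H^{s+1}$. Hence
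$$
\|\widetilde B\|_m+\|\widetilde F\|_{m-1}+|z\cdot n|_{m-1/2}\lesssim\|Z_1-Z_2\|_m .
$$
Coercivity and Lemma \ref{l:ell} then give $\|\psi\|_{m+1}\lesssim\|Z_1-Z_2\|_m$, which proves the Lipschitz bound. The same comparison gives continuity in $t$, since the problem pulled back to $\Omega(0)$ has coefficients that depend smoothly on $t$.
\end{proof}

We have shown that every $X^s$-solution satisfies
\begin{equation}\label{evol}
\p_tZ+u\cdot\nabla Z=N(Z).
\end{equation}
In particular $a,A\in C([0,T];H^s)$. We will also need the conservation law of \cite{MS}, whose proof is short in these variables.

\begin{lemma}\label{l:pv}
For an $X^s$-solution, the function $\omega=\curl u+\frac\mu3\nabla W\times\nabla\chi+\frac\mu4\nabla(Db)\times\nabla b$ satisfies
\begin{equation}\label{pv}
D\omega+\omega\Div u=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $(D+\Div u)\curl u=\curl a$ and $(D+\Div u)(\nabla f\times\nabla g)=\nabla Df\times\nabla g+\nabla f\times\nabla Dg$. So the left side of \eqref{pv} equals $\curl a+\frac\mu3\nabla A\times\nabla\chi+\frac\mu4\nabla\gamma\times\nabla b$. This is the curl of the left side of \eqref{mom}.
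\end{proof}

\section{Well-posedness for fixed $\mu$}\label{s:wp}

We first recall the theory of transport equations. A velocity that satisfies \eqref{wall} has a flow that carries $\Omega(0)$ onto $\Omega(t)$. The next lemma therefore follows from the case of $\mathbb R^d$ \cite[Chapter 3]{BCD} by extension and restriction.

\begin{lemma}\label{l:tr}
Let $u\in L^\infty(0,T;H^s)$ satisfy \eqref{wall}, and let $0\le m\le s$. For $f(0)\in H^m$ and $g\in L^1(0,T;H^m)$, the equation $Df=g$ has a unique solution in $L^\infty(0,T;H^m)$. It belongs to $C([0,T];H^m)$, and
$$
\|f(t)\|_m\le C_0e^{Ct}\Big(\|f(0)\|_m+\int_0^t\|g\|_m\,d\tau\Big),
$$
where only $C$ depends on the norm of $u$.
\end{lemma}

Changing to Lagrangian coordinates also shows that, for $m=0$ and any $C^1$ weight $\varrho$,
\begin{equation}\label{reynolds}
\frac d{dt}\int\varrho f^2=\int\big(2\varrho f\,Df+(D\varrho+\varrho\Div u)f^2\big).
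\end{equation}

\begin{proposition}[Uniqueness]\label{p:uniq}
Two $X^s$-solutions on $[0,T]$ satisfy
$$
\|(Z_1-Z_2)(t)\|_{s-1}\le C\|(Z_1-Z_2)(0)\|_{s-1},
$$
where $C$ depends on $T$, on $\mu$, and on upper bounds for $\|Z_i\|_s$ and $1/h_i$. In particular, an $X^s$-solution is determined by its initial data.
\end{proposition}

\begin{proof}
By \eqref{evol},
\begin{equation}\label{diff}
(\p_t+u_1\cdot\nabla)(Z_1-Z_2)=N(Z_1)-N(Z_2)-(u_1-u_2)\cdot\nabla Z_2 .
\end{equation}
By Lemma \ref{l:N}, the $H^{s-1}$ norm of the right side is at most $C\|Z_1-Z_2\|_{s-1}$. Lemma \ref{l:tr} and Gr\"onwall's inequality give the result.
\end{proof}

\begin{proposition}[Existence]\label{p:ex}
Let $s\ge3$ and $\mu\in(0,1]$. Let $(h_0,u_0)\in X^s$ satisfy $\min h_0>0$ and the wall condition \eqref{wall} at $t=0$. Then there is an $X^s$-solution with these data on an interval $[0,T]$, where $T>0$ depends only on upper bounds for $\|(h_0,u_0)\|_{X^s}$, $1/h_0$ and $1/\mu$. If the maximal existence time $T^*$ is finite, then $\|(h,u)\|_{X^s}+\|1/h\|_{L^\infty}$ is unbounded on $[0,T^*)$.
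\end{proposition}

\begin{proof}
Define $W_0$ by \eqref{mass} and let $Z_0=(h_0,u_0,W_0)\in H^s$. For an arbitrary field $u$, set $\Pi u=u-\psi n$, where $\psi$ is the harmonic function with boundary values $\p_t\phi+u\cdot n$. The map $\Pi$ is affine and continuous on $H^m$ for $m\ge1$. Moreover, $\Pi u$ satisfies \eqref{wall}, and $\Pi u=u$ if $u$ does. Starting from $Z^0=Z_0\circ\Phi^{-1}$, we solve
$$
(\p_t+\Pi u^j\cdot\nabla)Z^{j+1}=N(Z^j),\qquad Z^{j+1}(0)=Z_0 .
$$
Take $R$ to be a large multiple of $\|Z_0\|_s$, and then $T$ small. By Lemmas \ref{l:N} and \ref{l:tr}, all iterates satisfy $\|Z^j\|_s\le R$. Integration along characteristics gives $h^j\ge\frac12\min h_0$. The analogue of \eqref{diff} shows that, after reducing $T$, the iteration contracts in $C([0,T];H^{s-1})$. The limit lies in $L^\infty(0,T;H^s)$ and solves
$$
\widetilde DZ=N(Z),\qquad\widetilde D=\p_t+\Pi u\cdot\nabla .
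$$
By Lemma \ref{l:tr} and this equation, $Z\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$.

We now recover the wall condition. Let $\psi=\p_t\phi+u\cdot n$. On $\Gamma(t)$ we have $\Pi u-u=-\psi n$, and so \eqref{hidden} gives
$$
\widetilde D\psi=a\cdot n+Q_\phi(u)+(\Pi u-u)\cdot\big(\nabla\p_t\phi+(\nabla^2\phi)u\big)=-\psi\,n\cdot\big(\nabla\p_t\phi+(\nabla^2\phi)u\big).
$$
This is a linear homogeneous equation along characteristics that stay on the wall, and $\psi=0$ there at $t=0$. Hence \eqref{wall} holds, $\Pi u=u$, and $Z$ solves \eqref{evol}.

The identity \eqref{Dconstraint} uses only \eqref{evol}. Together with \eqref{ell}, it shows that $\Div u+V/h$ is transported by the flow. This quantity vanishes initially, so \eqref{mass} holds and $\Div u$ has the required regularity. Then \eqref{aA} gives \eqref{mom}, and $(h,u)$ is an $X^s$-solution. The last assertion follows by restarting the construction.
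\end{proof}

\begin{proposition}[Continuous dependence]\label{p:cont}
Suppose that data as in Proposition \ref{p:ex} converge in $X^s$ to the data of an $X^s$-solution on $[0,T]$. Then the corresponding solutions eventually exist on $[0,T]$, and converge to that solution in $C([0,T];X^s)$.
\end{proposition}

\begin{proof}
We follow the usual argument \cite{Kato}. It suffices to work on an interval on which Proposition \ref{p:ex} bounds the solutions $Z_j$ and $Z$ uniformly, since finitely many such intervals cover $[0,T]$. By Proposition \ref{p:uniq}, $Z_j\to Z$ in $C([0,T];H^{s-1})$. The gradient satisfies
$$
D\nabla Z=J(Z):=\nabla N(Z)-(\nabla u)^T\nabla Z,\qquad\|J(Z_j)-J(Z)\|_{s-1}\lesssim\|Z_j-Z\|_s .
$$
Let $Y_j$ solve $(\p_t+u_j\cdot\nabla)Y_j=J(Z)$ with $Y_j(0)=\nabla Z(0)$. If the source and the datum are replaced by $H^s$ approximations, the solutions with velocities $u_j$ and $u$ differ by $O(\sup_t\|u_j-u\|_{s-1})$ in $H^{s-1}$. The solution operators are uniformly bounded in $H^{s-1}$, so $Y_j\to\nabla Z$ in $C([0,T];H^{s-1})$. Applying Lemma \ref{l:tr} to $\nabla Z_j-Y_j$, we find
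$$
\|(Z_j-Z)(t)\|_s\le o(1)+C\int_0^t\|Z_j-Z\|_s\,d\tau,
$$
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{The shallow water limit}\label{s:limit}

Throughout this section we fix a solution
\begin{equation}\label{bar}
(\bar h,\bar u)\in C([0,T];H^4)\cap C^1([0,T];H^3),\qquad\min\bar h>0,
\end{equation}
of \eqref{SW} and \eqref{wall}. A bar marks the quantities of Section \ref{s:pressure} formed with $(\bar h,\bar u)$ and $\p_t+\bar u\cdot\nabla$, except that we set $\bar\omega=\curl\bar u$. Thus $\bar a=-\nabla(\bar h+b)$. The functions $\bar a$, $\bar W$, $\bar\gamma$, $\bar\omega$ are bounded in $H^3$, $\bar A$ is bounded in $H^2$, and $\p_t\bar A$ is bounded in $H^1$. Relations \eqref{mass}, \eqref{hidden} and \eqref{ell} were derived without the momentum equation, so they hold for the barred quantities. So does \eqref{pv}.

Let $(h,u)$ be an $X^3$-solution of \eqref{GN} on a subinterval $[0,T']$, and set
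$$
\eta=h-\bar h,\qquad v=u-\bar u,\qquad w=W-\bar W,\qquad e=a-\bar a,\qquad\alpha=A-\bar A .
$$
We measure the error and the size of the solution by
$$
\cR=\mu+\|(\eta,v,\nu w)\|_1,\qquad\cN=1+\|(h,u,\nu W)\|_3 .
$$
In the next two subsections we assume that, on $[0,T']$,
\begin{equation}\label{boot}
\|(\eta,v,\nu w)\|_{W^{1,\infty}}+\|(\eta,v,\nu w)\|_2\le\theta:=\min\{1,\tfrac12\min\bar h\}.
\end{equation}
Then $h$, $1/h$, $u$ and $\nu W$ are bounded in $W^{1,\infty}\cap H^2$. Constants may depend on $T$ and on the bounds in \eqref{bar}, but not on $\mu$ or $T'$. We take $\mu$ small in terms of the same quantities.

By \eqref{mass},
\begin{equation}\label{wv}
w=-h\Div v-\eta\Div\bar u+\tfrac32v\cdot\nabla b .
\end{equation}
From \eqref{wv}, \eqref{mass} and \eqref{moser} we get
\begin{equation}\label{equiv}
\|w\|\lesssim\cR,\qquad\cR\simeq\mu+\|(\eta,v)\|_{X^1},\qquad\cN\simeq1+\|(h,u)\|_{X^3}.
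\end{equation}
Only the bounds on $\eta$ and $v$ in \eqref{boot} are needed for \eqref{equiv}.

\subsection{The uniform error estimate}

The differences satisfy
\begin{equation}\label{diffs}
\begin{gathered}
D\eta=w-v\cdot\nabla\bar\chi,\qquad Dw=\alpha-v\cdot\nabla\bar W,\qquad Dv=e-v\cdot\nabla\bar u,\\
D(\omega-\bar\omega)=-(\omega-\bar\omega)\Div u-\bar\omega\Div v-v\cdot\nabla\bar\omega .
\end{gathered}
\end{equation}
On the wall $v\cdot n=0$, and by \eqref{hidden} $e\cdot n=-k$, where
$$
k:=Q_\phi(u)-Q_\phi(\bar u)=\ell\cdot v,\qquad\ell:=2\nabla\p_t\phi+(\nabla^2\phi)(u+\bar u).
$$
Hence the field $z:=e+kn$ is tangent to the wall. Let
$$
\Theta=\tfrac13\big(\nabla(\bar h\bar A)+\bar A\nabla\bar\chi\big)+\tfrac14\bar\gamma\nabla b
$$
be the dispersive term of \eqref{mom} evaluated on the shallow water solution. It satisfies $\|\Theta\|_1+\|\p_t\Theta\|\lesssim1$. We define the \textit{corrected slope}
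\begin{equation}\label{G}
G=\nabla\eta-kn+\mu\Theta,\qquad\text{so that}\quad\|G\|\lesssim\cR .
\end{equation}

Subtracting the two momentum equations gives
\begin{equation}\label{z}
z=-G-\frac{\mu h}3\nabla\alpha-\rho,
\end{equation}
where
$$
\rho=\tfrac\mu3\big(\eta\nabla\bar A+2\bar A\nabla\eta+\alpha\nabla(h+\chi)\big)+\tfrac\mu4\big(e\cdot\nabla b+Q_b(u)-Q_b(\bar u)\big)\nabla b .
$$
Subtracting the two versions of \eqref{ell}, in which $V^2/h^2=(\Div u)^2$, gives
\begin{equation}\label{divz}
\Div z=-\frac\alpha h+\sigma,
\end{equation}
where
$$
\sigma=F-\bar F-\bar A\Big(\frac1h-\frac1{\bar h}\Big)+\frac32\Big(\frac ah-\frac{\bar a}{\bar h}\Big)\cdot\nabla b+\Div(kn).
$$
Using \eqref{boot}, and the embedding $H^1\subset L^4$ for the term $\eta\nabla\bar A$, we obtain
\begin{equation}\label{rhosigma}
\|\rho\|\lesssim\mu\big(\cR+\|\alpha\|+\|e\|\big),\qquad\|\sigma\|\lesssim\cR+\|e\| .
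\end{equation}

\begin{lemma}\label{l:alpha}
We have $\nu\|\alpha\|+\mu\|\nabla\alpha\|+\|e\|+\|\sigma\|\lesssim\cR$ and $\|\rho\|\lesssim\nu\cR$.
\end{lemma}

\begin{proof}
Since $z\cdot n=0$ on the wall, $\int z\cdot\nabla\alpha=-\int\alpha\Div z$. By \eqref{z} and \eqref{divz}, this reads
$$
\int\Big(\frac{\alpha^2}h+\frac{\mu h}3|\nabla\alpha|^2\Big)=\int\alpha\sigma-\int(G+\rho)\cdot\nabla\alpha .
$$
Let $S=\nu\|\alpha\|+\mu\|\nabla\alpha\|$. Multiplying the identity by $\mu$, we find $S\lesssim\nu\|\sigma\|+\|G\|+\|\rho\|$. Also, \eqref{z} gives $\|e\|\lesssim\cR+S+\|\rho\|$. With \eqref{rhosigma}, these combine to
$$
S+\|e\|\lesssim\cR+\nu(S+\|e\|).
$$
For small $\mu$ the last term is absorbed. The bounds for $\sigma$ and $\rho$ then follow from \eqref{rhosigma}.
\end{proof}

\begin{lemma}\label{l:low}
For $0\le t\le T'$ we have $\cR(t)\lesssim\cR(0)$.
\end{lemma}

\begin{proof}
Consider the energy
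$$
E=\mu^2+\int\Big(\eta^2+|v|^2+(\omega-\bar\omega)^2+|G|^2+\frac{w^2}h+\frac{\mu h}3|\nabla w|^2\Big).
$$
The definition of $\omega$ gives $\|\omega-\bar\omega-\curl v\|\lesssim\mu+\mu\|\nabla w\|$. Thus $E\lesssim\cR^2$. Conversely, $E^{1/2}$ controls $\|\curl v\|$ by the same bound, $\|\Div v\|$ by \eqref{wv}, and $\|\nabla\eta\|$ by \eqref{G}. Since $v\cdot n=0$ on the wall, \eqref{divcurl} gives $E\simeq\cR^2$.

By \eqref{diffs} and Lemma \ref{l:alpha}, the $L^2$ norms of $D\eta$, $Dv$, $D(\omega-\bar\omega)$ and $Dw-\alpha$ are $O(\cR)$. Next,
$$
DG-\nabla w=-\nabla(v\cdot\nabla\bar\chi)-(\nabla u)^T\nabla\eta+\mu D\Theta-(D\ell\cdot v+\ell\cdot Dv)\,n-k\,Dn .
$$
Since $Du=\bar a+e$, we have $|D\ell|\lesssim1+|e|$, and hence $\|D\ell\cdot v\|\lesssim\|v\|+\|e\|\,\|v\|_{L^\infty}\lesssim\cR$. The other terms are estimated directly, so $\|DG-\nabla w\|\lesssim\cR$. Similarly,
$$
D\nabla w-\nabla\alpha=-\nabla(v\cdot\nabla\bar W)-(\nabla u)^T\nabla w .
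$$
Since $\nabla\bar W\in L^\infty$ and $\nabla^2\bar W\in L^4$, this gives $\nu\|D\nabla w-\nabla\alpha\|\lesssim\cR$.

We now apply \eqref{reynolds}, recalling that $Dh$ and $\Div u$ are bounded. Using \eqref{z}, then $z\cdot n=0$ and \eqref{divz}, we get
\begin{align*}
\frac12\frac{dE}{dt}&=\int\nabla w\cdot\Big(G+\frac{\mu h}3\nabla\alpha\Big)+\int\frac{w\alpha}h+O(\cR^2)\\
&=-\int\nabla w\cdot(z+\rho)+\int\frac{w\alpha}h+O(\cR^2)\\
&=\int w\sigma-\int\nabla w\cdot\rho+O(\cR^2).
\end{align*}
We have $\|w\|\lesssim\cR$ and $\|\nabla w\|\le\nu^{-1}\cR$. By Lemma \ref{l:alpha}, both remaining integrals are $O(\cR^2)$. Hence $dE/dt\lesssim E$, and Gr\"onwall's inequality applies.
\end{proof}

\subsection{Third derivatives}

From now on we also assume that
\begin{equation}\label{init}
\cR(0)\lesssim\mu,\qquad\cN(0)\lesssim\nu^{-1},
\end{equation}
and we let constants depend on those in \eqref{init}. Lemmas \ref{l:alpha} and \ref{l:low} give
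\begin{equation}\label{alphabound}
\cR\lesssim\mu,\qquad\|\alpha\|\lesssim\nu,\qquad\|\nabla\alpha\|\lesssim1 .
\end{equation}
These bounds show that the pressure is uniformly smoother than the depth.

\begin{lemma}\label{l:P}
We have $\|P\|_3\lesssim1$ and $\|P-\frac12h^2\|_{L^\infty}\lesssim\nu$.
\end{lemma}

\begin{proof}
By \eqref{alphabound}, $\|A\|_1\lesssim1$. Hence $q:=P-\frac12h^2=\frac\mu3h^2A$ satisfies $\|q\|_1\lesssim\mu$, and $\|P\|_1\lesssim1$. By \eqref{boot} and \eqref{moser},
$$
\|F\|_1+\|B\|_2+\|Q_\phi(u)\|_2\lesssim1 .
$$
Therefore \eqref{ell} and \eqref{hidden} give $\|\Div_ha\|_1+|a\cdot n|_{3/2}\lesssim1$. Lemma \ref{l:ell} with $m=2$ yields $\|P\|_3\lesssim1$. In particular $\|q\|_2\lesssim1$, and \eqref{agmon} gives $\|q\|_{L^\infty}^2\lesssim\|q\|\,\|q\|_2\lesssim\mu$.
\end{proof}

\begin{lemma}\label{l:high}
For $0\le t\le T'$ we have $\cN(t)\lesssim\nu^{-1}$.
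\end{lemma}

\begin{proof}
We treat $(h,W)$ as an oscillator along each trajectory, forced by $P$. This requires no integration by parts. Let $|\beta|=3$. By \eqref{moser} and \eqref{boot},
$$
\|[\p^\beta,u\cdot\nabla]h\|+\nu\|[\p^\beta,u\cdot\nabla]W\|\lesssim\cN .
$$
Since $Dh=W-\frac32Db$, it follows that
\begin{equation}\label{osc1}
\|D\p^\beta h-\p^\beta W\|\lesssim\cN .
\end{equation}
Next, $\frac\mu3DW=Ph^{-2}-\frac12$. The expression $\p^\beta(Ph^{-2})+2Ph^{-3}\p^\beta h$ is a sum of terms of the types
$$
\p^3P,\quad\p^2P\,\p h,\quad\p P\,\p^2h,\quad\p P\,(\p h)^2,\quad P\,\p h\,\p^2h,\quad P(\p h)^3,
$$
multiplied by powers of $1/h$. Each is $O(1)$ in $L^2$, by \eqref{boot} and Lemma \ref{l:P}. The same lemma gives $2Ph^{-2}=1+O(\nu)$ in $L^\infty$. Hence
\begin{equation}\label{osc2}
\Big\|\frac{\mu h}3D\p^\beta W+\p^\beta h\Big\|\lesssim1+\nu\cN .
\end{equation}
We insert \eqref{osc1} and \eqref{osc2} into \eqref{reynolds}. The products $\p^\beta h\,\p^\beta W$ cancel, and $\|\p^\beta W\|\le\nu^{-1}\cN$. Thus
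\begin{equation}\label{osc3}
\frac d{dt}\int\Big(|\p^\beta h|^2+\frac{\mu h}3|\p^\beta W|^2\Big)\lesssim\cN^2+\nu^{-1}\cN .
\end{equation}

We recover the velocity from its divergence and curl. By \eqref{boot} and \eqref{moser},
$$
\|\omega\|_{L^\infty}\lesssim1,\qquad\|\omega-\curl u\|_2\lesssim\nu\cN,\qquad\|\Div u\|_2=\|V/h\|_2\lesssim\nu^{-1}.
$$
Since $u\cdot n=-\p_t\phi$ on the wall, \eqref{divcurl} gives
\begin{equation}\label{u3}
\|u\|_3\lesssim\nu^{-1}+\|\omega\|_2+\nu\cN .
\end{equation}
Differentiating \eqref{pv} up to two times and using \eqref{moser}, we also find
\begin{equation}\label{om2}
\frac d{dt}\|\omega\|_2^2\lesssim\|\omega\|_2\big(\|\nabla u\|_{L^\infty}\|\omega\|_2+\|\omega\|_{L^\infty}\|u\|_3\big)\lesssim\cN^2 .
\end{equation}

Now let
$$
\widetilde E=\nu^{-2}+\|\omega\|_2^2+\sum_{|\beta|=3}\int\Big(|\p^\beta h|^2+\frac{\mu h}3|\p^\beta W|^2\Big).
$$
For small $\mu$, \eqref{boot} and \eqref{u3} give $\widetilde E\simeq\nu^{-2}+\cN^2$. By \eqref{osc3} and \eqref{om2}, $d\widetilde E/dt\lesssim\widetilde E$. Since $\widetilde E(0)\lesssim\nu^{-2}$, the lemma follows.
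\end{proof}

\subsection{Lifespan and convergence}

The two estimates can now be combined into the main result of the paper.

\begin{proposition}[Shallow water limit]\label{p:main}
Let $(\bar h,\bar u)$ be a solution of \eqref{SW}, \eqref{wall} in the class \eqref{bar}, and let $K>0$. There are $\mu_0>0$ and $C>0$ with the following property. Let $0<\mu\le\mu_0$, and let $(h_0,u_0)\in X^3$ satisfy \eqref{wall} and
$$
\|(h_0-\bar h(0),u_0-\bar u(0))\|_{X^1}\le K\mu,\qquad\|(h_0,u_0)\|_{X^3}\le K\mu^{-1/2}.
$$
Then the $X^3$-solution of \eqref{GN}, \eqref{wall} with these data exists on all of $[0,T]$, and on that interval
$$
\|(h-\bar h,u-\bar u)\|_{X^1}\le C\mu,\qquad\|(h-\bar h,u-\bar u)\|_{W^{1,\infty}}\le C\mu^{1/4},\qquad\|(h,u)\|_{X^3}\le C\mu^{-1/2}.
$$
The constants $\mu_0$ and $C$ depend on $(\bar h,\bar u)$ only through $\min\bar h$ and the norms in \eqref{bar}.
\end{proposition}

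\begin{proof}
By \eqref{agmon}, the initial values of $\eta$ and $v$ are $O(\mu^{1/4})$ in $W^{1,\infty}\cap H^2$. For small $\mu$, it follows that $h_0>0$, that \eqref{equiv} holds at $t=0$, and hence that \eqref{init} holds. Let $T^*$ be the maximal existence time given by Proposition \ref{p:ex}. At every time, \eqref{agmon} gives
\begin{equation}\label{close}
\|(\eta,v,\nu w)\|_{W^{1,\infty}}+\|(\eta,v,\nu w)\|_2\lesssim(\cR\cN)^{1/2}.
\end{equation}
So \eqref{boot} holds with strict inequality at $t=0$. On any interval $[0,T']$ where \eqref{boot} holds, Lemmas \ref{l:low} and \ref{l:high} give $\cR\lesssim\mu$ and $\cN\lesssim\mu^{-1/2}$. The right side of \eqref{close} is then $O(\mu^{1/4})$, so the left side is at most $\theta/2$ if $\mu_0$ is small.

By continuity, \eqref{boot} and these bounds hold on $[0,T]\cap[0,T^*)$. There the $X^3$ norm is bounded and $h\ge\frac12\min\bar h$. Proposition \ref{p:ex} then implies $T^*>T$. The stated estimates follow from \eqref{equiv} and \eqref{close}.
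\end{proof}

\begin{remark}[Uniform lifespan]
Proposition \ref{p:main} applies to the data $(h_0,u_0)=(\bar h(0),\bar u(0))$, which do not depend on $\mu$. Proposition \ref{p:ex} covers the range $\mu_0\le\mu\le1$. For such data the lifespan is therefore bounded below uniformly for $\mu\in(0,1]$.

These data are the ones provided by the classical hyperbolic theory. Indeed, \eqref{SW} is the barotropic Euler system with pressure $\frac12h^2$ and force $-\nabla b$. In a fixed basin it has a local solution of class \eqref{bar} if the data are in $H^4$, the depth is positive, and the formal time derivatives $\p_t^j\bar u(0)$, $0\le j\le3$, are tangent to the wall \cite{BdV,Schochet}; see \cite{Secchi} for moving walls. This fact is not used in our proofs.
\end{remark}

\subsection{The effect of the walls}

For the shallow water solution, \eqref{hidden} reads $n\cdot\nabla(\bar h+b)=Q_\phi(\bar u)$. By Proposition \ref{p:main}, the Green--Naghdi free surface therefore satisfies
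\begin{equation}\label{slope}
n\cdot\nabla(h+b)=Q_\phi(u)+O(\mu^{1/4})\quad\text{uniformly on }\Gamma(t).
\end{equation}
On a fixed wall of curvature $\kappa$ we have $Q_\phi(u)=\kappa|u|^2$. Thus the homogeneous Neumann condition of \cite{MM} is recovered in the limit on straight walls, and cannot in general be imposed on curved ones.

The remainder in \eqref{slope} can oscillate with frequency of order $\nu^{-1}$, and it then forces higher derivatives at resonance. We show this in an example. Take $d=1$, $b=0$ and $\Omega(t)=(-\lambda(t),\lambda(t))$, where $\lambda''=\lambda^{-2}$, $\lambda(0)=1$ and $\lambda'(0)=0$. Then
\begin{equation}\label{example}
\bar h=\frac1{2\lambda}\Big(3-\frac{x^2}{\lambda^2}\Big),\qquad\bar u=\frac{\lambda'}\lambda x
\end{equation}
is a smooth solution of \eqref{SW}, \eqref{wall} for all $t\ge0$.

\begin{proposition}[Failure of uniform bounds]\label{p:loss}
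Let $(h,u)$ be the solution of \eqref{GN}, \eqref{wall} with the same initial data as \eqref{example}. For every $T>0$,
$$
\sup_{0\le t\le T}\|(h,u)(t)\|_{X^4}\to\infty\quad\text{as }\mu\to0 .
$$
\end{proposition}

\begin{proof}
For small $\mu$ the solution exists on $[0,T]$ by Proposition \ref{p:main}. Suppose that the supremum stays bounded along a sequence $\mu\to0$. By Propositions \ref{p:uniq} and \ref{p:ex}, these are $X^4$-solutions on $[0,T]$.

We use the mass coordinate $y$, in which $\p_y=h^{-1}\p_x$ and $D$ becomes $\p_t$. The equations become
$$
\p_tu=-\p_yP,\qquad\p_t^2(1/h)=-\p_y^2P,\qquad P=\tfrac12h^2+\tfrac\mu3h^2\p_t^2h .
$$
The solution \eqref{example}, in its own mass coordinate, satisfies the same equations with $\mu=0$. Let $c_j(t)$ and $\bar c_j(t)$ be the values of $\p_y^jh$ and $\p_y^j\bar h$ at the right wall, and let $r_j=c_j-\bar c_j$ for $0\le j\le3$. These functions are $C^2$ in time, since $h,W,A\in C([0,T];H^4)$, and $r_j(0)=r_j'(0)=0$. By our assumption, $r_3$ is bounded uniformly in $\mu$.

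At the wall, $\p_tu=\p_t\bar u=\lambda''$. Subtracting the two systems there gives
\begin{equation}\label{jets}
\tfrac\mu3\p_y^j(h^2\p_t^2h)+\tfrac12\p_y^j(h^2-\bar h^2)=p_j,\qquad j=1,2,3,
\end{equation}
where
$$
p_1=0,\qquad p_2=-\Big(\frac1{c_0}-\frac1{\bar c_0}\Big)'',\qquad p_3=\Big(\frac{c_1}{c_0^2}-\frac{\bar c_1}{\bar c_0^2}\Big)'' .
$$
From \eqref{example}, at the right wall and at $t=0$, we have $\bar c_0=1$ and $\p_y(\bar h^2\p_t^2\bar h)=3$.

Fix $L>0$ and set $t=\nu\tau$ with $0\le\tau\le L$. All limits below are uniform in $\tau$. The function $r_0''$ is the value of $\alpha$ at the wall. By \eqref{alphabound} and the one-dimensional inequality $\|\alpha\|_{L^\infty}^2\lesssim\|\alpha\|\,\|\alpha\|_1$, we have $r_0''=o(1)$. Hence $r_0'=o(\nu)$, $r_0=o(\mu)$ and $p_2=o(1)$.

For $j=1$, write $r_1=\mu Y(\tau)$. Then \eqref{jets} becomes
$$
c_0^2\,\p_\tau^2Y+(3c_0+2\mu c_0c_0'')Y=-c_0^2\bar c_1''-2c_0\bar c_1c_0''-3\mu^{-1}r_0\bar c_1=-3+o(1).
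$$
So $Y\to\cos(\sqrt3\tau)-1$ in $C^2([0,L])$. This means that
$$
r_1=O(\mu),\qquad r_1'=O(\nu),\qquad r_1''=-3\cos(\sqrt3\tau)+o(1),
$$
and consequently $p_3=-3\cos(\sqrt3\tau)+o(1)$.

For $j=2$, \eqref{jets} reads
$$
\tfrac\mu3\big(c_0^2c_2''+4c_0c_1c_1''+2(c_0c_2+c_1^2)c_0''\big)+c_0r_2+r_0\bar c_2+c_1^2-\bar c_1^2=p_2 .
$$
Thus $\p_\tau^2r_2+(3+o(1))r_2=o(1)$, which gives $r_2=o(1)$ and $\mu c_2''=o(1)$.

For $j=3$, \eqref{jets} reads
$$
\tfrac\mu3\big(c_0^2c_3''+6c_0c_1c_2''+6(c_0c_2+c_1^2)c_1''+(2c_0c_3+6c_1c_2)c_0''\big)+c_0r_3+r_0\bar c_3+3(c_1c_2-\bar c_1\bar c_2)=p_3 .
$$
Thus
$$
\p_\tau^2r_3+(3+o(1))r_3=-9\cos(\sqrt3\tau)+o(1),
$$
and $r_3\to-\frac{3\sqrt3}2\tau\sin(\sqrt3\tau)$ on $[0,L]$. Since $L$ is arbitrary, $r_3$ is not uniformly bounded. This is a contradiction.
\end{proof}

\section{Conclusions}\label{s:conc}

The Green--Naghdi equations are well-posed in any smooth bounded basin under the single condition that the walls are impermeable, and the walls and the bottom may move. The additional wall condition plays two roles. It determines the pressure, and it identifies the corrected slope for which an energy estimate holds uniformly in $\mu$. As a result, the solutions exist and converge on the whole interval of existence of an $H^4$ shallow water solution, although their higher derivatives need not stay bounded. We have not treated boundaries that the fluid crosses, and we do not claim that the power $\mu^{-1/2}$ in the $X^3$ bound is optimal.

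\appendix

\section{The additional wall condition for the Euler equations}\label{s:app}

Consider an ideal fluid of unit density in the region $x\in\Omega(t)$, $b<x_3<\zeta(t,x)$. Let $U$ be its horizontal velocity and $p$ its pressure, and assume that the flow is $C^1$ up to the contact line. Particles on the wall remain on it, so the first two material derivatives of $\phi$ vanish there. The horizontal acceleration is $-\nabla_xp$, and therefore
$$
n\cdot\nabla_xp=Q_\phi(U)\quad\text{on the wall}.
$$
The pressure is constant on the free surface, so $\nabla_xp+\p_{x_3}p\,\nabla\zeta=0$ there. On the contact line we obtain
$$
(-\p_{x_3}p)\,n\cdot\nabla\zeta=Q_\phi(U).
$$
In the hydrostatic limit $-\p_{x_3}p=1$, and this is the relation \eqref{slope}. For a fixed straight wall it reduces to the Neumann condition derived in the appendix of \cite{MM}. For a fixed curved wall the right side is $\kappa|U|^2$. The homogeneous condition stated there for three-dimensional flows thus holds only where the curvature or the tangential velocity vanishes.

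\end{document}
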